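\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Dist}{\mathbb{D}}
\DeclareMathOperator{\supp}{supp}

\title{Relational $\star$-Liftings by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{relational lifting, differential privacy, Strassen's theorem, balanced flow}

\begin{document}

\begin{abstract}
Approximate liftings of discrete distributions can be specified by a pair of
witnesses or by a family of inequalities. Barthe, Espitau, Hsu, Sato and Strub
proved that the two specifications agree. They derived this approximate form of
Strassen's theorem from the max-flow min-cut theorem.

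We give a short proof from first principles, for arbitrary discrete
sub-distributions, relations and parameters. Among all partial matchings of the
two distributions, take one that minimizes the sum of the \emph{squares} of the
unmatched masses. A single swap on four entries shows that it yields the
witnesses. The argument uses no duality theorem, augmenting path or reduction to
the finite case.
\end{abstract}

\maketitle

\section{Introduction}

Differential privacy~\cite{DMNS06} limits how far the output distribution of a
randomized program can move when one person's data is changed. Relational
program logics establish such limits one command at a time, by relating two
executions through an \emph{approximate lifting}~\cite{BKOZ13,BO13}.

Liftings come in two styles. The $\star$-liftings of Barthe, Espitau, Hsu, Sato
and Strub~\cite{BEHSS19} ask for two witness distributions, whereas Sato's
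liftings~\cite{Sato16} ask for one inequality per event. The main theorem
of~\cite{BEHSS19} says that for discrete sub-distributions these requirements
are equivalent. It extends the discrete case of Strassen's theorem on
couplings~\cite{Strassen65}, and it lets a privacy proof switch freely between
the two styles.

The hard part is to produce witnesses from inequalities. Both proofs
in~\cite{BEHSS19} delegate this to a max-flow min-cut theorem, either for
countable networks or for finite networks followed by a limiting argument. In
this note we obtain the witnesses directly, as the solution of a least-squares
problem. The choice of objective is borrowed from the \emph{balanced flows} of
Devanur, Papadimitriou, Saberi and Vazirani~\cite{DPSV08}; related ideas go back
to Fujishige~\cite{Fuj80}. Our contribution is to observe that this objective
proves the whole theorem, countable supports included, in a few lines.

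\subsection*{Outline of the paper}
Section~\ref{s:bg} recalls the definitions, and Section~\ref{s:star} contains
the complete proof. In Section~\ref{s:comp} we compare it with earlier arguments
and identify what we take from them. Section~\ref{s:sym}, which the main proof
does not need, applies the same swap to symmetric liftings.

\section{Background}\label{s:bg}

For a non-negative function $\alpha$, let $\alpha[X]=\sum_{x\in X}\alpha(x)$.
For a function of two variables we abbreviate $\alpha[X\times Y]$ to
$\alpha[X,Y]$ and drop the braces around singletons. A \emph{sub-distribution}
on an arbitrary set $A$ is a function $\mu:A\to[0,1]$ whose weight
$|\mu|=\mu[A]$ is at most $1$; its support is then countable. These functions
form the set $\Dist(A)$. For $\eps\ge0$ and $\mu,\nu\in\Dist(A)$, put
\[
  \Delta_\eps(\mu,\nu)=\sup_{E\subseteq A}\bigl(\mu[E]-e^\eps\nu[E]\bigr)
  =\sum_{a\in A}\bigl(\mu(a)-e^\eps\nu(a)\bigr)^+ .
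\]
We write $A^\star$ for $A$ with a fresh point $\star$ added. The image of
$X\subseteq A$ under a relation $\R\subseteq A\times B$ is
$\R(X)=\{b\in B\mid (a,b)\in\R\text{ for some }a\in X\}$.

\begin{defi}[Barthe et al.~\cite{BEHSS19}]\label{d:star}
Let $\mu_1\in\Dist(A)$, $\mu_2\in\Dist(B)$, $\R\subseteq A\times B$ and
$\eps,\delta\ge0$. Two sub-distributions $\eta_L\in\Dist(A\times B^\star)$ and
$\eta_R\in\Dist(A^\star\times B)$ \emph{witness the $\star$-lifting}
$\mu_1\mathrel{\R^{(\star)}_{\eps,\delta}}\mu_2$ when
\begin{enumerate}
\item $\eta_L[a,B^\star]=\mu_1(a)$ for $a\in A$, and
      $\eta_R[A^\star,b]=\mu_2(b)$ for $b\in B$;
\item both vanish on $(A\times B)\setminus\R$; and
\item $\Delta_\eps(\eta_L,\eta_R)\le\delta$, where both are extended by zero to
      $A^\star\times B^\star$.
\end{enumerate}
The lifting holds if it has witnesses.
\end{defi}

We need two facts from elementary analysis. First, a uniformly bounded sequence
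of real functions on a countable set has a pointwise convergent subsequence
(the diagonal argument). Second, if $f_n\to f$ pointwise and $|f_n|\le g$ for a
summable $g$, then $\sum f_n\to\sum f$ (dominated convergence).

\section{$\star$-Liftings and Strassen's Theorem}\label{s:star}

Here is the result to be proved. Condition~\eqref{e:sato} is Sato's definition
of lifting in the discrete case.

\begin{thm}[Barthe et al.~\cite{BEHSS19}]\label{t:main}
Let $\mu_1\in\Dist(A)$, $\mu_2\in\Dist(B)$, $\R\subseteq A\times B$ and
$\eps,\delta\ge0$. Then $\mu_1\mathrel{\R^{(\star)}_{\eps,\delta}}\mu_2$ if and
only if
\begin{equation}\label{e:sato}
  \mu_1[X]\le e^\eps\mu_2[\R(X)]+\delta\qquad\text{for all }X\subseteq A.
\end{equation}
\end{thm}

\subsection{Least-Squares Tables}

We record a partial matching of $\mu_1$ with $e^\eps\mu_2$ in a table, whose
extra row and column $\star$ hold the unmatched mass.

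\begin{defi}\label{d:table}
Extend $\mu_1$ to a function $p$ on $A^\star$ by $p(\star)=e^\eps|\mu_2|$, and
extend $e^\eps\mu_2$ to a function $q$ on $B^\star$ by $q(\star)=|\mu_1|$. A
\emph{table} is a function $m:A^\star\times B^\star\to[0,\infty)$ with row sums
$p$ and column sums $q$ that vanishes on $(A\times B)\setminus\R$. Its
\emph{cost} is
\[
  \Phi(m)=\sum_{a\in A}m(a,\star)^2 .
\]
\end{defi}

\begin{lem}\label{l:min}
There is a table of least cost.
\end{lem}

\begin{proof}
Tables exist: put $\mu_1(a)$ at $(a,\star)$ for $a\in A$, put $e^\eps\mu_2(b)$
at $(\star,b)$ for $b\in B$, and put zero elsewhere. Every table satisfies
$m(a,b)\le\min(p(a),q(b))$, so it vanishes outside the countable set
$\supp(p)\times\supp(q)$. Hence a sequence of tables whose costs tend to the
infimum has a pointwise convergent subsequence. The row sums, the column sums
and the cost pass to the limit, since their terms are dominated by $q$, $p$ and
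$\mu_1$ respectively. So the limit is a table of least cost.
\end{proof}

\begin{lem}\label{l:swap}
Let $m$ be a table of least cost, and let $X=\{a\in A\mid m(a,\star)>0\}$. Then
\[
  m[A,\star]=\mu_1[X]-e^\eps\mu_2[\R(X)] .
\]
\end{lem}

\begin{proof}
We claim that $m(a',b)=0$ whenever $a'\in A^\star\setminus X$ and $b\in\R(X)$.
If not, choose $a\in X$ with $(a,b)\in\R$, choose
$0<t<\min(m(a,\star),m(a',b))$, and change four entries of $m$ as follows:
\begin{equation}\label{e:swap}
  \begin{array}{c|cc}
       & b  & \star\\ \hline
    a  & +t & -t\\
    a' & -t & +t
  \end{array}
\end{equation}
The result is again a table. In the cost, the term of $a$ changes by
$t^2-2t\,m(a,\star)$. If $a'\in A$, its term rises from $0$ to $t^2$; if
$a'=\star$, it has no term. The cost therefore changes by at most
$2t\,(t-m(a,\star))<0$, contradicting minimality.

The definitions of a table and of $\R(X)$, followed by the claim, now give
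\[
  m[X,B]=m[X,\R(X)]=m[A^\star,\R(X)]=e^\eps\mu_2[\R(X)] .
\]
Since $m[A,\star]=m[X,\star]=\mu_1[X]-m[X,B]$, the lemma follows.
\end{proof}

\subsection{Equivalence with Sato's Definition}

The witnesses can now be read off the table.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume~\eqref{e:sato}. Take a table $m$ of least cost, and restrict it in two
ways:
\[
  \eta_L=m|_{A\times B^\star},\qquad \eta_R=e^{-\eps}\,m|_{A^\star\times B}.
\]
The marginal and support conditions hold because $m$ is a table; in particular,
$\eta_L$ and $\eta_R$ are sub-distributions. The difference
$\eta_L-e^\eps\eta_R$ is zero on $A\times B$, is at most zero on row $\star$,
and equals $m$ on $A\times\{\star\}$. Thus
$\Delta_\eps(\eta_L,\eta_R)=m[A,\star]$, which is at most $\delta$ by
Lemma~\ref{l:swap} and~\eqref{e:sato}.

Conversely, let $\eta_L,\eta_R$ be witnesses. Given $X\subseteq A$, put
$E=X\times(\R(X)\cup\{\star\})$. Conditions (1) and (2) give
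$\eta_L[E]=\mu_1[X]$. As $\eta_R$ vanishes on column $\star$, condition (1) also
gives $\eta_R[E]\le\mu_2[\R(X)]$. Condition (3), applied to $E$,
yields~\eqref{e:sato}.
\end{proof}

The table does not depend on $\delta$, so it supplies both the best witnesses
and the worst event.

\begin{cor}
The least $\delta$ for which $\mu_1\mathrel{\R^{(\star)}_{\eps,\delta}}\mu_2$
holds is $\max_{X\subseteq A}\bigl(\mu_1[X]-e^\eps\mu_2[\R(X)]\bigr)$. The
maximum is attained by the set $X$ of Lemma~\ref{l:swap}.
\end{cor}

\begin{proof}
The witnesses above work for $\delta=m[A,\star]$. By the converse direction,
each value $\mu_1[X]-e^\eps\mu_2[\R(X)]$ is a lower bound on every admissible
$\delta$. By Lemma~\ref{l:swap}, one of these values equals $m[A,\star]$.
\end{proof}

\section{Comparison with Prior Proofs}\label{s:comp}

\subsection*{Proofs through max-flow min-cut}
The first proof in~\cite{BEHSS19} builds a countable network, bounds its cuts by
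a case analysis, and invokes a consequence of the theorem of Aharoni et
al.~\cite{ABGPS11}. The second applies the finite max-flow min-cut theorem to
truncations of $\mu_1$ and $\mu_2$, normalizes the resulting witnesses by a
further lemma, and carries the marginal and distance conditions through a limit.
Lemma~\ref{l:min} uses the same analytic tools as that limit, but it needs no
truncation, normalization or finite theorem.

One can also reduce Theorem~\ref{t:main} to the exact Strassen theorem by adding
dummy points, but the existence of the coupling must then be proved. For
countable sets, Lochbihler~\cite{Loch16}, following Kellerer~\cite{Kel61},
derives it from finite max-flow min-cut and a limit. For finite sets,
Koperberg~\cite{Kop24} gives a direct proof by two inductions, one to find a
suitable subforest and one to remove its leaves.

\subsection*{Proofs through augmenting paths}
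A more economical route is to adapt the argument of Ford and
Fulkerson~\cite{FF56}. One minimizes the \emph{total} unmatched mass
$m[A,\star]$ by compactness, closes the set of incompletely matched points under
alternating paths, and augments along such paths to show that the closure is
tight. The closure cannot be skipped.

\begin{exa}
Let $A=\{1,2\}$, $B=\{b\}$, $\R=A\times B$ and $\eps=0$, and give each of the
three points mass $1/2$. Matching $b$ entirely with $1$ minimizes the total
unmatched mass, at $1/2$. However, the set $X=\{2\}$ of incompletely matched
points has $\mu_1[X]-\mu_2[\R(X)]=0$, so it certifies nothing. The table of
least cost splits $b$ evenly. It gives $X=\{1,2\}$ and
$\mu_1[X]-\mu_2[\R(X)]=1/2$.
\end{exa}

Our proof keeps the compactness step and removes the paths. Squaring spreads the
unmatched mass as widely as possible, so $X$ is already closed, and the single
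swap~\eqref{e:swap} is enough to see this.

\subsection*{Quadratic objectives}
On finite graphs this effect of squaring is well known, and we claim no novelty
for it. It underlies Fujishige's lexicographically optimal bases~\cite{Fuj80}.
For finite sets, a table of least cost is essentially a balanced flow in the
sense of~\cite{DPSV08}, and the claim in Lemma~\ref{l:swap} is an instance of
the local optimality condition for such flows. Bernstein, Holm and
Rotenberg~\cite[Section~3]{BHR19}, crediting Naor for the convex program,
balance server loads by a similar exchange and then identify a tight Hall set.
Chan and Xue~\cite{CX25} connect these objectives with optimal pairs of
witnesses on finite graphs. Chan~\cite{Chan26} extends their theory to closed
relations on Polish spaces, using measurable max-flow min-cut and an
augmentation lemma. We use none of these results, and we are not aware of an
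earlier proof of Theorem~\ref{t:main} from the exchange step alone.

\section{Symmetric $\star$-Lifting}\label{s:sym}

A $\star$-lifting is \emph{symmetric} if its witnesses also satisfy
$\Delta_\eps(\eta_R,\eta_L)\le\delta$. Barthe et al.~\cite{BEHSS19} ask for a
witness-free description of this notion. The substance of the answer is that one
pair of witnesses can serve both directions. When no point is isolated, this
is known from~\cite{ZZCS24,CX25} for finite spaces and from~\cite{Chan26} for
Polish spaces. A weighted cost gives a direct proof for all discrete
sub-distributions.

\begin{thm}\label{t:sym}
There is a symmetric $(\eps,\delta)$-approximate $\star$-lifting of $\mu_1$ and
$\mu_2$ for $\R$ if and only if, for all $X\subseteq A$ and $Y\subseteq B$,
\[
  \mu_1[X]\le e^\eps\mu_2[\R(X)]+\delta
  \qquad\text{and}\qquad
  \mu_2[Y]\le e^\eps\mu_1[\R^{-1}(Y)]+\delta .
\]
\end{thm}

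\begin{proof}
See Appendix~\ref{s:app}.
\end{proof}

\section{Conclusion}

The approximate Strassen theorem follows from one minimization and one swap. The
minimizing table contains the two witnesses, and its column $\star$ marks an
event showing that they are optimal.

Two directions remain. The proof has not been mechanized, although it would
require only the two facts of analysis in Section~\ref{s:bg}. It also relies on
discreteness, since it moves mass between individual points. It would be
interesting to find an equally short argument for continuous distributions.

\begin{thebibliography}{99}

\bibitem{ABGPS11}
R.~Aharoni, E.~Berger, A.~Georgakopoulos, A.~Perlstein, and P.~Spr\"ussel.
The max-flow min-cut theorem for countable networks.
\emph{J. Combin. Theory Ser. B}, 101(1):1--17, 2011.

\bibitem{BEHSS19}
G.~Barthe, T.~Espitau, J.~Hsu, T.~Sato, and P.-Y. Strub.
Relational $\star$-liftings for differential privacy.
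\emph{Log. Methods Comput. Sci.}, 15(4):18, 2019. arXiv:1705.00133.

\bibitem{BKOZ13}
G.~Barthe, B.~K\"opf, F.~Olmedo, and S.~Zanella-B\'eguelin.
Probabilistic relational reasoning for differential privacy.
\emph{ACM Trans. Program. Lang. Syst.}, 35(3):9, 2013.

\bibitem{BO13}
G.~Barthe and F.~Olmedo.
Beyond differential privacy: Composition theorems and relational logic for
$f$-divergences between probabilistic programs.
In \emph{ICALP}, pages 49--60, 2013.

\bibitem{BHR19}
A.~Bernstein, J.~Holm, and E.~Rotenberg.
Online bipartite matching with amortized $O(\log^2 n)$ replacements.
\emph{J. ACM}, 66(5), 2019. arXiv:1707.06063.

\bibitem{Chan26}
T-H.~H. Chan.
Universal closest refinement on measurable bipartite relations.
arXiv:2604.10274, 2026.

\bibitem{CX25}
T-H.~H. Chan and Q.~Xue.
Symmetric splendor: Unraveling universally closest refinements and Fisher market
equilibrium through density-friendly decomposition.
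arXiv:2406.17964, 2024. Conference version in \emph{ITCS}, 2025.

\bibitem{DPSV08}
N.~R. Devanur, C.~H. Papadimitriou, A.~Saberi, and V.~V. Vazirani.
Market equilibrium via a primal--dual algorithm for a convex program.
\emph{J. ACM}, 55(5), 2008.

\bibitem{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis.
In \emph{TCC}, pages 265--284, 2006.

\bibitem{FF56}
L.~R. Ford and D.~R. Fulkerson.
Maximal flow through a network.
\emph{Canad. J. Math.}, 8:399--404, 1956.

\bibitem{Fuj80}
S.~Fujishige.
Lexicographically optimal base of a polymatroid with respect to a weight vector.
\emph{Math. Oper. Res.}, 5(2):186--196, 1980.

\bibitem{Kel61}
H.~G. Kellerer.
Funktionen auf Produktr\"aumen mit vorgegebenen Marginal-Funktionen.
\emph{Math. Ann.}, 144:323--344, 1961.

\bibitem{Kop24}
T.~Koperberg.
Couplings and matchings: Combinatorial notes on Strassen's theorem.
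\emph{Statist. Probab. Lett.}, 209:110089, 2024. arXiv:2202.02092.

\bibitem{Loch16}
A.~Lochbihler.
A formal proof of the max-flow min-cut theorem for countable networks.
\emph{Archive of Formal Proofs}, 2016, with later revisions.

\bibitem{Sato16}
T.~Sato.
Approximate relational Hoare logic for continuous random samplings.
In \emph{MFPS}, volume 325 of \emph{ENTCS}, pages 277--298, 2016.

\bibitem{Strassen65}
V.~Strassen.
The existence of probability measures with given marginals.
\emph{Ann. Math. Statist.}, 36(2):423--439, 1965.

\bibitem{ZZCS24}
M.~Zhou, M.~Zhao, T-H.~H. Chan, and E.~Shi.
Advanced composition theorems for differential obliviousness.
In \emph{ITCS}, 2024.

\end{thebibliography}

\appendix
\section{Detailed Proof for Symmetric Liftings}\label{s:app}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Necessity follows by applying Theorem~\ref{t:main} to the witnesses and to their
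transposes.

For sufficiency, use the tables of Definition~\ref{d:table} with $1$ in place of
$e^\eps$, and choose $m$ to minimize
\[
  \Psi(m)=\sum_{a\in\supp(\mu_1)}\frac{m(a,\star)^2}{\mu_1(a)}
         +\sum_{b\in\supp(\mu_2)}\frac{m(\star,b)^2}{\mu_2(b)} .
\]
The terms are dominated by $\mu_1$ and $\mu_2$, so a minimizer exists as in
Lemma~\ref{l:min}. Put $\lambda=1-e^{-\eps}\ge0$ and
\[
  X=\{a\in A\mid m(a,\star)>\lambda\mu_1(a)\}
   =\{a\in A\mid \mu_1(a)>e^\eps m[a,B]\}.
\]
Suppose that $m(a',b)>0$ with $a'\in A^\star\setminus X$ and $b\in\R(X)$. Choose
$a\in X$ related to $b$, perform the swap~\eqref{e:swap}, and differentiate
$\Psi$ at $t=0$. Row $a$ contributes $-2m(a,\star)/\mu_1(a)<-2\lambda$. Row $a'$
contributes $2m(a',\star)/\mu_1(a')\le2\lambda$ if $a'\in A$, and
$-2m(\star,b)/\mu_2(b)<0$ if $a'=\star$. The derivative is negative, which
contradicts minimality. As in Lemma~\ref{l:swap}, it follows that
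$m[X,B]=\mu_2[\R(X)]$, and so
\begin{equation}\label{e:rows}
  \sum_{a\in A}\bigl(\mu_1(a)-e^\eps m[a,B]\bigr)^+
  =\mu_1[X]-e^\eps\mu_2[\R(X)]\le\delta .
\end{equation}
The definitions of the tables and of $\Psi$ treat the two sides alike. Hence the
same $m$ satisfies $\sum_{b\in B}(\mu_2(b)-e^\eps m[A,b])^+\le\delta$.

We obtain the witnesses by rescaling; this is the proportional response used
in~\cite{CX25}. For $a\in A$ with $m[a,B]>0$, set
$\eta_L(a,b)=m(a,b)\mu_1(a)/m[a,B]$ for $b\in B$, and $\eta_L(a,\star)=0$. If
$m[a,B]=0$, place all of $\mu_1(a)$ at $(a,\star)$. Define $\eta_R$ from the
columns in the same way. The marginal and support conditions hold, and
$\eta_L,\eta_R\ge m$ on $A\times B$. Using $\eta_R\ge m$ when $m[a,B]>0$, and
the marginal condition when $m[a,B]=0$, we get for every $a\in A$
\[
  \sum_{b\in B^\star}\bigl(\eta_L(a,b)-e^\eps\eta_R(a,b)\bigr)^+
  \le\bigl(\mu_1(a)-e^\eps m[a,B]\bigr)^+ .
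\]
Since $\eta_L$ vanishes on row $\star$, summing over $a$ and
using~\eqref{e:rows} gives $\Delta_\eps(\eta_L,\eta_R)\le\delta$. The same
argument on columns gives $\Delta_\eps(\eta_R,\eta_L)\le\delta$.
\end{proof}

\end{document}
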